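# Fano manifolds which are homotopy equivalent to products

Claude

*Autonomous unpublished manuscript*

## Introduction: pure rays and mixed rays.

Suppose that a Fano manifold $X$ is homotopy equivalent to a product of two manifolds. Must $X$ be a product of two Fano manifolds? Qifeng Li [12] proved that it is when $X$ is a deformation of such a product. Cho, Lee, Masuda and Park [5] treated toric Fano manifolds of Picard number two with the cohomology ring of $\mathbf P^a\times\mathbf P^b$. In general there is no family and no torus action, and the two projections have to be found from topology alone.

The natural tool is Wiśniewski's division of extremal rays into two classes [16]. An *L-supported* ray gives a hyperplane in $H^2(X,\mathbf R)$ on which Hard Lefschetz fails, so the real cohomology ring records it. An *L-negligible* ray leaves no such mark. This matters for our question: the blow-up of $\mathbf P^2$ at a point has the rational cohomology ring of $\mathbf P^1\times\mathbf P^1$.

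The point of this paper is that the *integral* cohomology ring does constrain L-negligible rays. Call a ray *pure* if it is orthogonal to the second cohomology of one of the two factors, and *mixed* otherwise. L-supported rays are easily seen to be pure. For an L-negligible ray we intersect a component of the exceptional locus, of codimension $r$, with one of its fibres. If the ray is mixed, the Hodge–Riemann relations force this number to be at least $r+1$ in absolute value. Deformation theory shows that it is $\pm1$, apart from one possible degenerate case. We call the rays in that case *cuspidal*. They are small rays of length one whose exceptional components all have codimension at least three and have a normalization which ramifies along a divisor.

**Main Theorem.** *Let $X$ be a Fano manifold which is homotopy equivalent to a product $M\times N$ of closed manifolds of positive dimension. Assume that $X$ has no mixed cuspidal ray. Then $X\cong X_1\times X_2$, where $X_1$ and $X_2$ are Fano manifolds homotopy equivalent to $M$ and $N$.*

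*The assumption holds automatically in each of the following cases:*

1. *$\dim_{\mathbf R}M\le 4$ or, more generally, every continuous map $\mathbf P^3\to M$ is zero on $H^2$. Here $N$ is arbitrary.*
2. *$\dim_{\mathbf C}X\le 5$.*
3. *$X$ is spin or, more generally, has pseudoindex at least two.*
4. *The exceptional locus of every small elementary contraction of $X$ has a normal component.*

For example, a Fano manifold of any dimension which is homotopy equivalent to $S^2\times N$ is $\mathbf P^1\times X_2$. One which has a four-manifold as a homotopy factor splits off a del Pezzo surface.

We have not been able to remove the assumption altogether. We know of no cuspidal ray, and a conjecture of Andreatta and Wiśniewski ([2, Conj. 2.6], see also [9]) implies that none exists.

Section 1 contains the linear algebra. In Section 2 we apply it to extremal rays. Section 3 computes the intersection number, and Section 4 constructs the splitting.

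## Notation and definitions.

Throughout, $X$ is a complex Fano manifold of dimension $n$. Thus $X$ is simply connected, $H^2(X,\mathbf Z)=\operatorname{Pic}X$, the cone of curves is spanned by finitely many extremal rays, and nef line bundles are semiample. Products of top degree are identified with numbers by the complex orientation.

We fix a homotopy equivalence $X\simeq M\times N$. Let $A$ and $B$ be the integral cohomology rings of $M$ and $N$ modulo torsion. Then
$$H^*(X,\mathbf Z)/\text{torsion}=A\otimes B .$$
The *components* of a class are its projections to the summands $A^i\otimes B^j$. The components of an integral class are integral. For $D\in H^2(X,\mathbf R)$ we write $D=D_A+D_B$. An ample class has non-zero $n$-th power, so $M$ and $N$ have even dimensions $2a$ and $2b$, and $D^n=\binom na D_A^aD_B^b$.

A class $\omega\in H^2(X,\mathbf R)$ satisfies the *Lefschetz condition* if $\omega^k:H^{n-k}\to H^{n+k}$ is an isomorphism for every $k$. The classes which fail it form the *Lefschetz discriminant*. It is the zero set of a non-zero polynomial.

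A morphism $f$ defined on $X$ is *semismall* if $2\dim S-\dim f(S)\le n$ for every subvariety $S$. Let $f:X\to Y$ be the contraction of a ray $R$. We use three known facts.

**(F1)** If $f$ is not semismall, then $R^\perp$ lies in the Lefschetz discriminant, that is, $R$ is L-supported [16, 3.1].

**(F2)** If $f$ is semismall, the pull-back of an ample class satisfies the Lefschetz condition and the Hodge–Riemann relations (de Cataldo–Migliorini [6]). So the L-negligible rays are exactly the semismall ones.

**(F3)** If $f$ is semismall and $S$ is a component of its exceptional locus, of codimension $r$, then $\dim f(S)=n-2r$. A component $F$ of a general fibre of $S\to f(S)$ has normalization $\nu:P=\mathbf P^r\to F$, and $\nu^*(-K_X)=\mathcal O(1)$. See [16, 3.2, 3.3] and [1].

In the situation of (F3), the components of general fibres are all homologous, because $S$ is irreducible. We put
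$$m(S)=(-1)^r\,[S]\cdot[F].$$
We call $S$ *cuspidal* if $r\ge3$ and $\nu:P\to X$ fails to be an immersion along a divisor. An L-negligible ray is *cuspidal* if every component of its exceptional locus is cuspidal.

## 1. Hard Lefschetz on a tensor product.

The compatibility of tensor decompositions with Hodge structures was studied by Voisin [15]. We need the following two statements.

**Lemma 1.1.** *A hyperplane contained in the Lefschetz discriminant contains $A^2$ or $B^2$.*

**Proof.** For $s>0$, multiplication of $A^i\otimes B^j$ by $s^i$ is an automorphism of the real cohomology ring. These automorphisms permute the finitely many hyperplanes contained in the discriminant. By continuity they fix each of them. An invariant hyperplane contains one of the two eigenspaces. ∎

**Proposition 1.2.** *Let $\omega$ satisfy the Lefschetz condition and the Hodge–Riemann relations. Let $z$ be a real $\omega$-primitive class of type $(r,r)$, with $2r\le n$. Then every non-zero component $z_i\in (A^i\otimes B^{2r-i})_{\mathbf R}$ of $z$ satisfies*
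$$(-1)^r\,z_i\cdot z\cdot\omega^{n-2r}>0 .$$

**Proof.** All coefficients are real. Let $L,L_A,L_B$ be multiplication by $\omega,\omega_A,\omega_B$.

First we show that $\omega_A$ and $\omega_B$ satisfy the Lefschetz condition on $A$ and $B$. Decompose $A$ and $B$ into graded Jordan strings for $L_A$ and $L_B$. Call the midpoint of the degrees occurring in a string its centre. By the Clebsch–Gordan formula, the tensor product of strings with centres $c$ and $c'$ is a sum of strings with centre $c+c'$. The Lefschetz condition for $\omega$ says that always $c+c'=n$. Since $\omega_A^a\omega_B^b\ne0$, the strings generated by the units have centres $a$ and $b$. Hence every string of $A$ has centre $a$ and every string of $B$ has centre $b$.

We therefore have $\mathfrak{sl}_2$-triples $(L_A,h_A,\Lambda_A)$ on $A$ and $(L_B,h_B,\Lambda_B)$ on $B$. Their sum is the triple $(L,h,\Lambda)$ of $\omega$. The operator $\Lambda$ has Hodge type $(-1,-1)$. The operator $L_A$ has type $(1,1)$, because $h^{2,0}(X)=0$. So $h_A=[L_A,\Lambda]$ preserves Hodge types. It acts on $A^i\otimes B$ by $i-a$, and hence each $z_i$ has type $(r,r)$.

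Now let $W=e^{L}e^{-\Lambda}e^{L}$. For a primitive class $y$ of degree $k$ one has
$$W\Big(\frac{L^jy}{j!}\Big)=(-1)^j\frac{L^{n-k-j}y}{(n-k-j)!}. \tag{1}$$
Write a non-zero real class of type $(r,r)$ as $y=\sum L^jy_j/j!$, with $y_j$ primitive of type $(r-j,r-j)$. By (1),
$$y\cdot Wy=\sum_j(-1)^jc_j\;y_j^2\cdot\omega^{n-2r+2j},\qquad c_j>0 .$$
The Hodge–Riemann relations give $(-1)^ry\cdot Wy>0$.

Finally, $W$ is the tensor product of the corresponding operators on $A$ and $B$. So it maps $A^i\otimes B^j$ to $A^{2a-i}\otimes B^{2b-j}$, and $z_i\cdot Wz_{i'}=0$ for $i\ne i'$. Thus
$$(-1)^rz_i\cdot Wz=(-1)^rz_i\cdot Wz_i>0 .$$
By (1), $Wz$ is a positive multiple of $\omega^{n-2r}z$. ∎

## 2. Extremal rays of a homotopy product.

**Theorem 2.1.** *A mixed extremal ray is L-negligible. If $S$ is a component of its exceptional locus, of codimension $r$, then $m(S)\ge r+1$.*

**Proof.** The first assertion follows from (F1) and Lemma 1.1.

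Let $f$ be the contraction and let $\omega$ be the pull-back of an ample class. By (F2), Proposition 1.2 applies to $\omega$. Put $z=[S]$. Since $\dim f(S)=n-2r$, the class $z$ is primitive and $\omega^{n-2r}z$ is a positive multiple of $[F]$. Hence for every non-zero component $z_i$ the number $(-1)^rz_i\cdot[F]$ is positive. It is also an integer. These numbers add up to $m(S)$, so it suffices to find $r+1$ non-zero components of $z$.

Let $\ell$ be the class in $X$ of a line of $P$. For every $D\in H^2(X,\mathbf R)$,
$$[F]\cdot D^r=(\ell\cdot D_A+\ell\cdot D_B)^r .$$
The ray is mixed, so this polynomial has a non-zero part of bidegree $(j,r-j)$ in $(D_A,D_B)$ for each $j=0,\dots,r$. Therefore $[F]$ has at least $r+1$ non-zero components. The class $[F]$ is proportional to $Wz$, and $W$ permutes the summands $A^i\otimes B^j$. So the same is true of $z$. ∎

## 3. The intersection number of an L-negligible ray.

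The homotopy equivalence plays no role in this section.

**Theorem 3.1.** *Let $S$ be a component of the exceptional locus of an L-negligible ray of a Fano manifold. If $S$ is not cuspidal, then $m(S)=1$.*

For $r=1$ and $r=2$ this is known. In those cases $S$ is smooth along $F\cong\mathbf P^r$, and its normal bundle restricts to $\mathcal O(-1)^r$. See [16, 3.4], which for $r=2$ rests on Kawamata's theorem [10]. So from now on $r\ge3$, and $\nu$ is an immersion on an open set $P^\circ\subset P$ whose complement has codimension at least two.

Cut $Y$ by $n-2r$ general very ample divisors, and let $X'\subset X$ be the preimage. It is smooth of dimension $2r$, and $f|_{X'}$ is semismall. The cycle $S\cap X'$ is a reduced sum of components $F_1,\dots,F_k$ of general fibres. We take $F=F_1$. Then
$$[S]\cdot[F]=\Big(\sum F_i\Big)\cdot F\quad\text{on }X'. \tag{2}$$

The normalization of $S$ is smooth over $f(S)$ along $P$. So each $p\in P^\circ$ determines a smooth analytic branch of $S$, whose ideal we denote by $I_p$. The conormal bundles of these branches restrict to a bundle on $P^\circ$. It is the restriction of the reflexive sheaf
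$$\mathcal N=\ker(\nu^*\Omega_{X'}\to\Omega_P).$$
This sheaf has rank $r$ and degree $-1+(r+1)=r$.

**Lemma 3.2.** *Every non-zero torsion-free quotient of $\mathcal N$ has positive degree.*

**Proof.** Otherwise $\mathcal N$ has a subsheaf of some rank $q$, with $0<q<r$, and of degree at least $r$. Its determinant gives $H^0(P,\nu^*\Omega^q_{X'}(-r))\ne0$. Since $\nu^*K_{X'}=\mathcal O(-1)$, Serre duality turns this into
$$H^r(P,\nu^*\Omega_{X'}^{2r-q})\neq0 .$$

The fibres of $f|_{X'}$ have dimension at most $r$, so $R^rf_*$ is right exact on $X'$. The cokernel of $\Omega_{X'}^{2r-q}\to\nu_*\nu^*\Omega_{X'}^{2r-q}$ is supported in dimension less than $r$. Hence $R^rf_*\Omega_{X'}^{2r-q}\ne0$.

On the other hand, Akizuki–Nakano vanishing holds for the pull-back of an ample bundle by a semismall map (Esnault–Viehweg [7], see also [6]). Applied to a high power of an ample bundle, it gives $R^jf_*\Omega^p_{X'}=0$ for $p+j>2r$. This is a contradiction. ∎

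The next lemma is the main step. We attach the lines through a point to a fixed free curve and smooth the resulting combs, as in the method of Kollár, Miyaoka and Mori [11]. We then measure how fast the lines leave $S$.

**Lemma 3.3.** *For a general line $\ell\subset P$ one has $\mathcal N|_\ell\cong\mathcal O(1)^r$.*

**Proof.** Fix a general point $x\in F$, and regard it also as a point of $P$. Near $x$ the exceptional locus is smooth and equal to $S$.

*Step 1: a family of smoothings.* There is a very free curve $\gamma:\mathbf P^1\to X$ with $\gamma(0)=x$ [11, IV.3.9]. By deforming it we may take $u=\gamma'(0)$ to be any general vector of $T_xX$. Let $d$ be the dimension of $\operatorname{Hom}(\mathbf P^1,X)$ at its smooth point $\gamma$.

Choose an $(r-1)$-dimensional subspace of $H^0(\gamma^*T_X)$ whose values at $0$, together with $u$, span $T_xX/T_xS$. Evaluations at points of $\mathbf P^1\setminus\{0\}$ separate the elements of $H^0(\gamma^*T_X)$. So there are $d-r+1$ functions, depending only on finitely many such evaluations, which cut out a smooth germ $T\ni\gamma$ tangent to the chosen subspace. The $r$-dimensional germ $T\times\mathbf P^1\to X$ meets $S$ transversally at $(\gamma,0)$.

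Consider the space of genus zero stable maps to $\mathbf P^1\times X$ of class $(1,[\gamma]+[\ell])$. Attaching the lines through $x$ to the graph of $\gamma$ gives a subvariety $Z_0\cong\mathbf P^{r-1}$ of this space. These maps have no automorphisms. Every component of the space through one of them has dimension at least the expected dimension $d+1$, see [4].

Our $d-r+1$ functions are regular near $Z_0$. Their zero set $G$ has dimension at least $r$ at each point. Let $\Delta\subset G$ be the locus where the node persists. Locally it is the zero scheme of one function $t$, the smoothing parameter of the node.

A point of $\Delta$ near $Z_0$ consists of a map in $T$ and a curve of class $[\ell]$ attached near $0$. That curve is contracted by $f$, so the attaching point lies on $S$. By transversality, the map is $\gamma$ and the attaching point is $x$. Thus $\Delta=Z_0$ as sets, after shrinking $G$. In particular $G$ has pure dimension $r$ and $\Delta$ is a Cartier divisor.

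Replace $G$ by its normalization, and let $Z$ be the support of $\Delta$. Every component of $Z$ is finite and surjective over $Z_0$. Take the universal curve over $G$ and remove the graph components over $Z$. The result is a variety $V$ which is smooth over $G$, hence normal, with an evaluation map $e:V\to X$. The support of $\Delta$ in $V$ is
$$U=Z\times_{Z_0}(P\setminus\{x\}).$$
The projection $\pi:U\to P\setminus\{x\}$ is finite, and $e|_U=\nu\pi$. The normal bundle of the boundary is the tensor product of the two tangent lines at the node, which is $\mathcal O_{Z_0}(-1)$. Therefore
$$\mathcal O(-\Delta)|_U\cong\pi^*\mathcal O(1). \tag{3}$$
Put
$$w=\min_i\frac{\operatorname{ord}_{U_i}(e^*I_S)}{\operatorname{ord}_{U_i}(t)},$$
where $U_i$ runs through the components of $U$.

*Step 2: $w\ge1$.* Suppose that $w=\alpha/\beta<1$, with $\alpha,\beta$ positive integers, and that the minimum is attained on $U_1$.

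Take a point of $U$ over $p\in P^\circ$ and elements $g_1,\dots,g_\beta\in I_p$. The function $e^*(g_1\cdots g_\beta)/t^\alpha$ has no pole along any component of $U$, because the branch agrees with $S$ at general nearby points. By normality it is regular. Using (3), we obtain over $P^\circ\setminus\{x\}$ a homomorphism
$$\operatorname{Sym}^\beta\pi^*\mathcal N\longrightarrow\pi^*\mathcal O(\alpha)\quad\text{on }U_1. \tag{4}$$
At the generic point of $U_1$, this is a non-zero multiple of $\lambda^\beta$. Here $\lambda$ is the non-zero linear form which sends $g$ to the coefficient of $e^*g$ in order $\operatorname{ord}_{U_1}(e^*I_S)$.

Regard $\lambda$ as a $\mathbf C(P)$-linear map $\mathcal N\otimes\mathbf C(P)\to\mathbf C(U_1)$. Let $Q$ be the torsion-free quotient of $\mathcal N$ defined by its kernel. Then (4) factors through $\operatorname{Sym}^\beta\pi^*Q$. At a general point $y\in P$, the forms $\lambda(y')$ with $y'\in U_1$ and $\pi(y')=y$ have no common kernel in the fibre of $Q$.

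Let $\ell'\subset P^\circ\setminus\{x\}$ be a general line. By Lemma 3.2, $Q|_{\ell'}$ has a summand $\mathcal O(c)$ with $c\ge1$. On some component of the complete curve $\pi^{-1}(\ell')\cap U_1$, the map (4) gives a non-zero homomorphism $\pi^*\mathcal O(\beta c)\to\pi^*\mathcal O(\alpha)$. Hence $c\le\alpha/\beta<1$, a contradiction.

*Step 3: residues.* Let $\ell\subset P^\circ$ be a line through $x$. Take a disc in $G$, with coordinate $s$, which is centred at a point of $Z$ over $\ell$ and is not contained in $Z$. Since $w\ge1$, the rule $g\mapsto (e^*g/t)|_{s=0}$ defines a homomorphism $\mathcal N\to\mathcal O$ on $\ell\setminus\{x\}$.

Near the node, the family over the disc has the equation $\xi\eta=t(s)$. Here $\xi$ restricts to a coordinate on the graph of $\gamma$, and $\eta$ to a coordinate on $\ell$. For $g\in I_S$ write
$$e^*g=\sum_{j\ge1}a_j(s)\,\xi^j+\sum_{j\ge0}b_j(s)\,\eta^j .$$
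Up to a fixed non-zero constant, $a_1(0)=dg(u)$. Substituting $\xi=t/\eta$, we find that $(e^*g/t)|_{s=0}$ is the sum of $a_1(0)/\eta$ and a holomorphic function.

We have thus produced a section of $\mathcal N^*|_\ell(x)$ whose residue at $x$ is the normal component of $u$. As $u$ was general, $\mathcal N^*|_\ell(1)$ is generated by its sections at $x$. So every summand of $\mathcal N|_\ell$ has degree at most $1$. Since the rank and the degree are both $r$, every summand has degree $1$. ∎

**Lemma 3.4.** *The map $\nu:P\to X'$ is an immersion with normal bundle $\mathcal O(-1)^r$.*

**Proof.** Let $F^\circ\subset F$ be the open set over which $\nu$ is an isomorphism and along which $F$ is the whole exceptional locus of $f|_{X'}$. Let $H\subset\operatorname{Hom}(\mathbf P^1,X')$ be the open subscheme of maps which have the class of a line and meet $F^\circ$.

Such maps lift uniquely to parametrized lines of $P$. The lift depends holomorphically on the map, since it is determined by three values in $F^\circ$. So $H_{\rm red}$ is smooth and irreducible of dimension $2r+1$. This is the expected dimension, so $H$ is a local complete intersection. By Lemma 3.3 a general line is unobstructed, so $H$ is generically reduced. Hence $H$ is reduced, and therefore smooth.

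Consequently, for every line $\ell$ through a point $x\in F^\circ$,
$$h^0(\ell,\nu^*T_{X'})=2r+1=h^0(\ell,T_P),\qquad h^1(\ell,\nu^*T_{X'})=0 .$$
So the image of $T_P|_\ell$ is the subsheaf of $\nu^*T_{X'}|_\ell$ generated by global sections. It is a subbundle, and the quotient is $\mathcal O(-1)^r$. These lines cover $P$, so $\nu$ is an immersion. A bundle on $\mathbf P^r$ which is trivial on all lines through one point is trivial [13, I.3.2.1]. We apply this to $\mathcal N(-1)$. ∎

**Proof of Theorem 3.1.** Lemma 3.4 applies to the normalization $P_i$ of each $F_i$. Let $\nu$ now denote the immersion $\bigsqcup P_i\to X'$. By (2), it suffices to prove that $\nu$ is injective, for then $[S]\cdot[F]=c_r(\mathcal O(-1)^r)=(-1)^r$.

The pairs $p\ne p'$ with $\nu(p)=\nu(p')$ form a projective variety $\Sigma$, because $\nu$ is an immersion. We first show that $\Sigma$ is finite. Suppose that a smooth complete curve $C$ maps non-trivially to $\Sigma$, by $c\mapsto(p(c),p'(c))$, with $p(c)\in P_i$.

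Pull back a neighbourhood of $F_i$ along the immersion. This gives a complex manifold which contains $P_i$ with negative normal bundle and maps locally biholomorphically to $X'$. By Grauert's criterion [8], $P_i$ is the common zero set of holomorphic functions $g$ on a neighbourhood. Each such $g$ gives a germ of a function at $\nu(p(c))$, hence a germ at $p'(c)$, and this germ depends holomorphically on $c$.

If these germs were not all zero, their lowest order term would be a non-zero section of $p'^*\operatorname{Sym}^j\Omega_{\mathbf P^r}$ for some $j\ge1$. This bundle has no non-zero section. So the branches of $\nu$ at $p(c)$ and $p'(c)$ coincide. That is impossible, since $\nu$ is generically injective. Thus $\Sigma$ is finite.

Now suppose that $(p,p')\in\Sigma$, with $p\in P_i$. General lines through $p$ and $p'$ glue to a stable map to $X'$ of anticanonical degree two. Its deformations have dimension at least $2r-1$. Those which keep the node have dimension $2r-2$, since $\Sigma$ is finite. So the map has a smoothing over a disc.

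The smoothed curves are contracted by $f$ and pass near a general point of $F_i$, so they lie in $F_i$. The total space of the smoothing is normal, so it lifts to $P_i$. On the special fibre this lift agrees with both given lines. Hence $p=p'$, a contradiction. ∎

## 4. The splitting.

**Proposition 4.1.** *If every extremal ray of $X$ is pure, then $X\cong X_1\times X_2$, where $X_1\simeq M$ and $X_2\simeq N$.*

**Proof.** Let $D$ be an ample divisor. On each extremal ray, one of $D_A,D_B$ vanishes and the other agrees with $D$. So both are nef. They define contractions $p_1:X\to X_1$ and $p_2:X\to X_2$ onto normal varieties. Since $D_A^a\ne0$ and $D_A^{a+1}=0$, we have $\dim X_1=a$. Likewise $\dim X_2=b$. As $D_A+D_B$ is ample, the map
$$(p_1,p_2):X\to X_1\times X_2$$
is finite and surjective. Its degree is $[\Phi_1]\cdot[\Phi_2]$, where $\Phi_i$ is a general fibre of $p_i$.

The manifolds $M$ and $N$ are simply connected, hence orientable. Let $u$ and $v$ generate $A^{2a}$ and $B^{2b}$, so that $u\cdot v=\pm1$. The class $[\Phi_1]$ is proportional to $D_A^a$, so $[\Phi_1]=ku$ for an integer $k$.

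The class $u$ is pulled back from $S^{2a}$ by a map $M\to S^{2a}$ of degree one. Hence $u=\operatorname{ch}(\zeta)$ for some $\zeta$ in the topological K-theory of $X$. The fibre $\Phi_1$ is a Fano manifold with trivial normal bundle. So
$$1=\chi(\mathcal O_{\Phi_1})=[\Phi_1]\cdot\operatorname{td}(X)=k\int_X\operatorname{ch}(\zeta)\operatorname{td}(X).$$
The last integral is an integer by the theorem of Atiyah and Hirzebruch [3]. Thus $[\Phi_1]=\pm u$, and in the same way $[\Phi_2]=\pm v$.

So $(p_1,p_2)$ is finite and birational onto a normal variety, and hence is an isomorphism. Its factors are then smooth and Fano.

The same equalities show that the maps $M\to X\to X_1$ and $X_1\cong\Phi_2\to X\to M$ have degree $\pm1$. Both are therefore surjective on integral homology. These groups are finitely generated, so both maps are homology isomorphisms. By Whitehead's theorem $X_1\simeq M$. Likewise $X_2\simeq N$. ∎

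**Proof of the Main Theorem.** Suppose that $X$ has a mixed ray. By Theorem 2.1 it is L-negligible, and $m(S)\ge2$ for every component $S$ of its exceptional locus. By Theorem 3.1 it is cuspidal, contrary to the assumption. So Proposition 4.1 applies.

It remains to check the four cases. A mixed cuspidal ray gives a map $\mathbf P^3\subset P\to X\to M$ which is non-zero on $H^2$. This is excluded in case 1. In particular, if $\dim_{\mathbf R}M\le4$, every class in $H^2(M)$ has cube zero, so no such map exists. A cuspidal ray requires $n\ge2r\ge6$, which settles case 2. It contains a rational curve of anticanonical degree one, which settles case 3. Finally, a general fibre of a normal component $S$ is normal, so $\nu$ is an embedding. This settles case 4. ∎

## Appendix: remarks and questions.

The bound in Theorem 2.1 is attained by a crepant ray, and the Main Theorem fails if $-K_X$ is only nef and big. By the Euler sequence, $\mathbf P^r\times\mathbf P^r$ specializes to the bundle of lines in $\Omega_{\mathbf P^r}(1)\oplus\mathcal O(1)$. This bundle is diffeomorphic to the product, and its anticanonical class is nef and big. It has a section with normal bundle $\Omega_{\mathbf P^r}$. The lines of that section span a mixed crepant ray with $m(S)=r+1$. For $r=1$ this is the Hirzebruch surface $\mathbf F_2$.

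Case 1 of the Main Theorem allows factors $M$ of arbitrarily large dimension. It includes products of four-manifolds and towers of projectivized bundles of rank two or three. It also includes the complete flag manifolds, whose degree two classes satisfy a positive definite quadratic relation. Relations of this kind have been used before to control contractions of flag manifolds, compare [14].

Sections 1 and 2 use only an isomorphism of integral cohomology rings. The homotopy equivalence enters the construction of the splitting through K-theory, in Proposition 4.1. Is a tensor decomposition of the integral cohomology ring enough?

To remove the last assumption of the Main Theorem, one need not prove that cuspidal rays do not exist. By Theorem 2.1 it would suffice to show that each of them has a component with $m(S)\le r$.
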